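\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\gM}{\mathfrak M}
\newcommand{\ga}{\mathfrak a}
\newcommand{\genus}{\mathfrak g}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tu}{\tilde u}
\newcommand{\vep}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\nd}[1]{\mathcal N(\mathfrak D_{#1})}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

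\title[Class numbers of quadratic extensions]
{The complete asymptotic expansion of the mean value of class numbers
of quadratic extensions over a function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sum of the divisor class numbers of the separable quadratic
extensions with discriminant of norm $q^{2n}$ of a global function field.
The genus and the characteristic are arbitrary, and finitely many local
conditions may be imposed. We prove an asymptotic expansion in which the
exponents of $q^n$ are $3,2,\frac32,\frac43,\frac65,\frac87,\dots$.
For each $\vep>0$, finitely many terms give the sum with an error
$O(q^{(1+\vep)n})$, essentially the size of one class number.
The terms with exponents $\frac43,\frac65,\dots$ are all non-zero, and the
generating series has a natural boundary, so the exponent $1$ is best possible.
The corresponding statements hold for every positive integral moment.
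\end{abstract}

\maketitle

\section{Introduction}

Fix a global function field $k$ with constant field $\F_q$, of any
characteristic. For a separable quadratic extension $L/k$, write $h_L$ for
the number of divisor classes of degree zero and $\nd L$ for the norm of the
relative discriminant. For odd $q$, Taniguchi \cite{Ta} evaluated the sum of
$h_L$ over the fields with $\nd L=q^{2n}$ up to an error $o(q^{3n})$.
We will give the whole asymptotic expansion of this sum.

The main result is Theorem \ref{thm:mv}, which allows local conditions and
arbitrary powers of $h_L$. Its simplest case is the following.
Let $\gM$ be the set of places of $k$ and $q_v$ the norm of $v\in\gM$.
Let $\alpha$ run over the distinct reciprocal zeros of the numerator of the
zeta function $\zeta_k(s)$, viewed as a polynomial in $q^{-s}$, and let
$\mu_\alpha$ be the multiplicity of $\alpha$. Thus $|\alpha|=q^{1/2}$.

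\begin{thm}\label{thm:intro}
There are polynomials $Q_\alpha$ of degree less than $\mu_\alpha$, and for each
odd $m\geq3$ a function $c_m:\Z\to\R$ of exact period $m$, such that for every
odd $l\geq3$,
\begin{align*}
\sum_{\nd L=q^{2n}}h_L
&=\frac{2h_k^2}{q-1}\Bigl(q^{3n}\zeta_k(2)
 \prod_{v\in\gM}(1-q_v^{-2}-q_v^{-3}+q_v^{-4})-q^{2n}\Bigr)\\
&\quad+\sum_\alpha Q_\alpha(n)(q\alpha)^n
 +\sum_{\substack{3\leq m<l\\ m\ \mathrm{odd}}}c_m(n)q^{(1+1/m)n}
 +O\bigl(q^{(1+1/l)n}\bigr).
\end{align*}
For no $l$ can $O$ be replaced by $o$. The power series with these sums as
coefficients is meromorphic in the open disc of radius $q^{-1}$, and the
boundary of this disc is a natural boundary.
\end{thm}

The Fourier coefficients of the $c_m$ are explicit Euler products; see
\eqref{eq:Theta}. Since $h_L=q^{(1+o(1))n}$, the expansion goes down to the
size of a single summand. We leave one point open: we do not decide whether
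$Q_\alpha\neq0$ for a prescribed family. We do prove that for every $k$ and
every $\alpha$ this term is present, with degree $\mu_\alpha-1$, once suitable
local conditions are added (Theorem \ref{thm:zeros}).

Mean values of class numbers go back to Gauss, Lipschitz and Siegel.
The mean value over quadratic fields is due to Goldfeld and Hoffstein
\cite{GH}. Datskovsky \cite{Da} treated quadratic extensions of a number field
by means of the space of binary quadratic forms, and \cite{Ta} carries his
method over to function fields.
For $k=\F_q(T)$ with $q$ odd, Hoffstein and Rosen \cite{HR} obtained the
leading term with an error which is $O(q^{(2+\vep)n})$ in our normalization.
See also \cite{An}, and \cite{BJ1} for even $q$. Leading terms of complex
moments over $\F_q(T)$ were found by Lumley \cite{Lu} and by Bae and Jung
\cite{BJ2}. For general $k$ of odd characteristic, related mean values follow
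from the double Dirichlet series of Fisher and Friedberg \cite{FF}; see
\cite{CFH}. The closest result valid for all $k$ is due to Thunder
\cite[Corollary 1]{Th}. It gives the first term of Theorem \ref{thm:intro}
with an error $O(q^{(5/2+\vep)n})$ for odd $q$ and $O(q^{(2+\vep)n})$ for
even $q$.

For the first moment of $L(\frac12,\chi_D)$ over $\F_q[T]$, Florea \cite{Fl}
went below the square root of the size of the family. She found a term of size
$|D|^{1/3}\log|D|$ and an error $O(|D|^{1/4+\vep})$, and Jung \cite{Ju} showed
that the coefficients of this term have period three. Our term with $m=3$ is
its counterpart at $s=1$, and products of shifted $L$-functions like the one in
Proposition \ref{prop:E} already occur in \cite{Fl}. For higher moments at the
central point, infinitely many secondary terms have been conjectured by Diaconu
and Twiss \cite{DT}.

Our proof uses harmonic analysis on the idele class group, as in the counting
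of abelian extensions by Wright \cite{Wr} and by Frei, Loughran and Newton
\cite{FLN}. Poisson summation turns the generating series into a sum over
$k^\times/k^{\times2}$. We apply a functional equation to each term of that sum
and then use Poisson summation again. The two resulting expressions are
combined by convexity, as is customary for multiple Dirichlet series
\cite{DGH}, \cite{Ce}. The obstacle is that the local factors have poles
accumulating on a circle which the functional equation has to cross. We remove
it by putting an independent variable $t$ in their denominators, and we
specialize $t$ only at the end. In characteristic two the functional equation
comes from the degree of the differential $\dd a/a$.

Section \ref{sec:nt} fixes notation, and Section \ref{sec:dual} contains the
Poisson formula and two local integrals. In Section \ref{sec:g1} we introduce
the global zeta function, and in Section \ref{sec:g2} we continue it and find
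its principal part (Theorem \ref{thm:pp}). The principal part is an Euler
product, whose factors are examined in Section \ref{sec:l}. The mean value
theorems are deduced in Section \ref{sec:mv}.

\section{Notation}\label{sec:nt}

Let $p$ be the characteristic of $k$ and $\genus$ its genus.
For $v\in\gM$, let $k_v$ be the completion, $\pi_v$ a uniformizer and $d_v$ the
degree, so that $q_v=q^{d_v}$. We use complex variables $y,u,t,\lambda$ and the
abbreviations
\[
x=u^2,\qquad z=q^{1/2}u,\qquad w=z/q,\qquad \tu=1/(qu).
\]
On any of these eight symbols, \emph{a subscript $v$ denotes the $d_v$-th
power}. For example, $z_v^2=q_vu_v^2$ and $\tu_v^2=q_v^{-1}z_v^{-2}$.

We write $\zeta_k(s)=Z(q^{-s})$. Then
\[
Z(y)=\prod_v(1-y_v)^{-1}=\frac{P(y)}{(1-y)(1-qy)},\qquad
P(y)=\prod_\alpha(1-\alpha y)^{\mu_\alpha},
\]
and we put
\[
\rho=\lim_{y\to1/q}(1-qy)Z(y)=\frac{q^{1-\genus}h_k}{q-1}.
\]

Let $X$ and $X_v$ be the groups of continuous homomorphisms from
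$\A^\times/k^\times$ and $k_v^\times$, respectively, to $\{\pm1\}$.
For $\psi\in X_v$, let $c(\psi)$ be the exponent of its conductor. Put
$\psi(v)=\psi(\pi_v)$ if $c(\psi)=0$, and $\psi(v)=0$ otherwise.
For $\chi\in X$ with local components $\chi_v$, put $\chi(v)=\chi_v(v)$ and
$2n(\chi)=\sum_vd_vc(\chi_v)$.
Let $X_0=\{1,\chi_0\}$, where $\chi_0(v)=(-1)^{d_v}$.

We use the following standard facts \cite{Ro}, \cite{We}.
The characters $\chi\in X\setminus X_0$ correspond bijectively to the separable
quadratic extensions $L/k$ with constant field $\F_q$. The number $n(\chi)$ is
an integer and $\nd L=q^{2n(\chi)}$. For such $\chi$, the function
$\cL(y,\chi)=\prod_v(1-\chi(v)y_v)^{-1}$ is a polynomial of degree
$2\genus-2+2n(\chi)$ with all its zeros on $|y|=q^{-1/2}$, and
\begin{equation}\label{eq:std}
\cL(u,\chi)=z^{2\genus-2+2n(\chi)}\cL(\tu,\chi),\qquad
h_L=h_kq^{\genus-1+n(\chi)}\cL(q^{-1},\chi).
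\end{equation}

\begin{lem}\label{lem:primes}
For $\chi\in X\setminus X_0$, $d\geq1$ and $0\leq\eta\leq1$,
\[
\sum_{d_v=d}\chi(v)\ll_k(1+n(\chi))^{1-\eta}q^{(1+\eta)d/2}.
\]
\end{lem}
\begin{proof}
The logarithmic derivative of $\cL(y,\chi)$ gives
$\sum_{d_v\mid d}d_v\chi(v)^{d/d_v}\ll(1+n(\chi))q^{d/2}$, and the places with
$d_v<d$ contribute $O(q^{d/2})$. This proves the case $\eta=0$. The case
$\eta=1$ is trivial, and the others follow by taking a geometric mean.
\end{proof}

Products over $v$ are always understood as limits of the products over
$d_v\leq d$. By the lemma, the Euler product of $\cL(y,\chi)$ converges for
$|y|<q^{-1/2}$ if $\chi\notin X_0$.

Throughout, we fix $r\in\C$, a finite set $S\subset\gM$, and
$\beta_S=(\beta_v)\in\prod_{v\in S}X_v$. We write $\chi\sim\beta_S$, or
$L\sim\beta_S$, if $\chi_v=\beta_v$ for all $v\in S$. This amounts to
prescribing the algebras $L\otimes_kk_v$ for $v\in S$. Let $\nu$ be the number
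of $v\in S$ with $\beta_v\neq1$. Implied constants may depend on $k$, $r$,
$\beta_S$, and on $\vep$ and $l$ where these occur.

\section{Quadratic characters and square classes}\label{sec:dual}

\subsection{The Poisson summation formula}

Let $Y=k^\times/k^{\times2}$, and let $Y_0$ be the image of $\F_q^\times$ in
$Y$. Put $\kappa=2/\#Y_0$, which is $1$ for odd $p$ and $2$ for $p=2$.
The group $Y_v=k_v^\times/k_v^{\times2}$ is compact, with dual $X_v$.
The image $K_v$ of the units has index two in $Y_v$, and we choose the Haar
measure $d^\times a$ for which $K_v$ has volume one.
For $f:X_v\to\C$ with $\|f\|=\sum_\psi|f(\psi)|<\infty$, define
\[
\hat f(a)=\frac12\sum_{\psi\in X_v}f(\psi)\psi(a).
\]
It is the only continuous function on $Y_v$ with
$f(\psi)=\int_{Y_v}\hat f(a)\psi(a)d^\times a$ for all $\psi$.
Let $\one_v$ be the characteristic function of the unramified characters. Then
\begin{equation}\label{eq:orth}
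\int_{K_v}\psi(a)d^\times a=\one_v(\psi),\qquad
\int_{Y_v\setminus K_v}\psi(a)d^\times a=\psi(v).
\end{equation}

\begin{prop}\label{prop:poisson}
Let $f_v:X_v\to\C$ satisfy $\sum_v\|f_v-\one_v\|<\infty$. Then
\[
\sum_{\chi\in X}\prod_vf_v(\chi_v)=\kappa\sum_{a\in Y}\prod_v\hat f_v(a).
\]
On each side, the sum of the absolute values of the terms is
$\ll_k\prod_v(1+\|f_v-\one_v\|)$.
\end{prop}
\begin{proof}
Let $Y_\A$ be the restricted product of the $Y_v$ with respect to the $K_v$, and
let $K=\prod_vK_v$. An element of $k$ which is a square in every $k_v$ is a
square, so $Y$ is a subgroup of $Y_\A$. Let $h_2$ be the number of divisor
classes killed by $2$. Then $\#(Y\cap K)=h_2\#Y_0$, and
$Y_\A/YK\cong\Pic(k)/2\Pic(k)$ has order $2h_2$. Hence $Y$ is discrete, and
$Y_\A/Y$ is compact of volume $\kappa$. The dual of $Y_\A/Y$ is $X$.

Put $\Pi=\prod_v(1+\|f_v-\one_v\|)$. At most $2h_2$ elements of $X$ have a given
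restriction to $K$, so $\sum_\chi\prod_v|f_v(\chi_v)|\leq2h_2\Pi$.
The function $\hat f_v$ differs from the characteristic function of $K_v$ by at
most $\frac12\|f_v-\one_v\|$. Therefore $g=\prod_v\hat f_v$ is continuous on
$Y_\A$, and the suprema of $|g|$ on the cosets of $K$ have sum at most $\Pi$.
It follows that $\sum_{a\in Y}g(ab)$ converges absolutely and uniformly for
$b$ in each coset of $K$, and that $\sum_a|g(a)|\leq2h_2\Pi$. The sum is a
continuous function of $b\in Y_\A/Y$ with Fourier coefficients
$\kappa^{-1}\prod_vf_v(\chi_v)$. These are absolutely summable, so we may
evaluate the Fourier series at $b=1$.
\end{proof}

\subsection{Two functions on $Y_v$}

If $p$ is odd, $K_v$ has order two. Let $\xi_v$ be its non-trivial character.
There are two ramified $\psi\in X_v$; both have $c(\psi)=1$ and restrict to
$\xi_v$.

Let $p=2$, and identify $k_v$ with $\F_{q_v}((\pi_v))$. The differential
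$\dd a/a$ depends only on the class of $a$ in $Y_v$. It has a simple pole if
$a\notin K_v$. For a unit $a=\sum a_i\pi_v^i$, its order is $2j_v(a)$, where
$2j_v(a)+1$ is the first odd $i$ with $a_i\neq0$. Here $j_v(a)=\infty$ exactly
when $a$ is a square. The subgroup $K_v^j=\{a\in K_v\mid j_v(a)\geq j\}$ has
volume $q_v^{-j}$. It is the image of the units congruent to $1$ modulo
$\pi_v^{2j}$, and also of those congruent to $1$ modulo $\pi_v^{2j+1}$. Hence
$c(\psi)$ is always even, and
\begin{equation}\label{eq:Kj}
\int_{K_v^j}\psi(a)d^\times a=
\begin{cases}q_v^{-j}&2j\geq c(\psi),\\0&2j<c(\psi).\end{cases}
\end{equation}
In particular $2q_v^j$ characters have $c(\psi)\leq2j$. So in every
characteristic,
\begin{equation}\label{eq:count}
\#\{\psi\in X_v\mid c(\psi)=c\}\leq2q_v^{c-1}\qquad(c\geq1).
\end{equation}

\begin{defn}
For $a\in Y_v\setminus K_v$, put $M_v(u,a)=1$ and $\Gamma_v(u,a)=z_v$.
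For $a\in K_v$, put
\begin{align*}
M_v(u,a)&=\frac1{1-\xi_v(a)u_v},&
\Gamma_v(u,a)&=\frac{1-\xi_v(a)u_v}{1-\xi_v(a)\tu_v}&&(p\neq2),\\
M_v(u,a)&=\sum_{j=0}^{j_v(a)}z_v^{2j},&
\Gamma_v(u,a)&=z_v^{-2j_v(a)}&&(p=2).
\end{align*}
\end{defn}

We use $\Gamma_v$ only for $|u|>1$, and take it to be $0$ if $j_v(a)=\infty$.
Then $\Gamma_v$ is continuous in $a$, and so is $M_v$ when $|z|<1$.
Unless $p=2$ and $j_v(a)=\infty$, we have
\begin{equation}\label{eq:localfe}
M_v(u,a)\Gamma_v(u,a)=M_v(\tu,a)\qquad(a\in K_v).
\end{equation}
For $|u|>q^{-1}$, define
\[
I_v(\psi)=\frac1{1-\tu_v^2}\times
\begin{cases}1-q_v^{-1}&c(\psi)=0,\\
(1-z_v^2)\tu_v^{c(\psi)}&c(\psi)>0.\end{cases}
\]

\begin{lem}\label{lem:integrals}
For $|u|<q^{-1}$ and for $|u|>1$, respectively,
\[
\int_{K_v}M_v(u,a)\psi(a)d^\times a=\frac{u_v^{c(\psi)}}{1-u_v^2},\qquad
\int_{K_v}\Gamma_v(u,a)\psi(a)d^\times a=I_v(\psi).
\]
\end{lem}
\begin{proof}
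For odd $p$, both formulas follow from the identities
\[
M_v=\frac{1+\xi_vu_v}{1-u_v^2},\qquad
\Gamma_v=\frac{1-q_v^{-1}+\xi_v(1-z_v^2)\tu_v}{1-\tu_v^2}
\]
on $K_v$. For $p=2$, let $[K_v^j]$ be the characteristic function of $K_v^j$.
On $K_v$,
\[
M_v=\sum_{j\geq0}z_v^{2j}[K_v^j],\qquad
\Gamma_v=z_v^2+(1-z_v^2)\sum_{j\geq0}z_v^{-2j}[K_v^j].
\]
Now apply \eqref{eq:Kj} and sum the geometric series.
\end{proof}

\section{The global zeta function and its dual: convergence}\label{sec:g1}

\subsection{Definitions}

We always assume $|y|,|t|,|\lambda|<1$. Regions are described by conditions on
$(y,u)$ alone. Holomorphy refers to all four variables, and estimates are
uniform in $v$ and $\psi$ and locally uniform in the variables.

Using the principal branch, put
\[
\omega_v(\psi)=(1-\psi(v)y_v)^{-r}(1-\psi(v)\lambda_vy_v)^{-1}.
\]
The variable $\lambda$ is needed only for Theorem \ref{thm:zeros}.
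Define $A_v^\pm$ by $\omega_v(\psi)=A_v^++\psi(v)A_v^-$ for the two unramified
$\psi$. Then
\begin{equation}\label{eq:A}
A_v^+=1+O(|y_v|^2),\qquad A_v^-=(r+\lambda_v)y_v+O(|y_v|^3).
\end{equation}
Set
\[
\theta_v=\frac{A_v^+-1}{1-t_v},\qquad \gamma_v=\frac{A_v^-}{1-t_v},\qquad
\text{and, for $v\in S$,}\quad
\sigma_v=\frac{u_v^{c(\beta_v)}\omega_v(\beta_v)}{1-t_v}.
\]
Thus $\theta_v\ll|y_v|^2$ and $\gamma_v\ll|y_v|$. Neither involves $u$, and both
depend on $v$ only through $d_v$.

\begin{defn}
For $v\notin S$, let
\begin{align*}
f_v(\psi)&=\frac{u_v^{c(\psi)}}{1-u_v^2}+\theta_v\one_v(\psi)+\gamma_v\psi(v),\\
f_v^*(\psi)&=\frac{\tu_v^{c(\psi)}}{1-\tu_v^2}+\theta_vI_v(\psi)
 +z_v\gamma_v\psi(v).
\end{align*}
For $v\in S$, let $f_v(\beta_v)=\sigma_v$, let $f_v(\psi)=0$ for
$\psi\neq\beta_v$, and let
\[
f_v^*(\psi)=\tfrac12\sigma_v\bigl(I_v(\beta_v\psi)+z_v\,(\beta_v\psi)(v)\bigr).
\]
\end{defn}

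Lemma \ref{lem:integrals} and \eqref{eq:orth} give the transforms of $f_v$ for
$|u|<q^{-1}$ and of $f_v^*$ for $|u|>1$:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cc}
&\hat f_v(a)&\hat f_v^*(a)\\ \hline
v\notin S,\ a\in K_v&M_v(u,a)+\theta_v&M_v(\tu,a)+\theta_v\Gamma_v(u,a)\\
v\notin S,\ a\notin K_v&\gamma_v&z_v\gamma_v\\
v\in S&\frac12\sigma_v\beta_v(a)&\frac12\sigma_v\beta_v(a)\Gamma_v(u,a).
\end{array}
\end{equation}

\begin{defn}
The global zeta function $F$ and three auxiliary series are
\begin{align*}
F&=\sum_{\chi\in X\setminus X_0}\prod_vf_v(\chi_v),&
\Phi&=\sum_{\chi\in X_0}\prod_vf_v(\chi_v),\\
W&=\kappa\sum_{a\in Y\setminus Y_0}\prod_v\hat f_v(a),&
\Psi&=\kappa\sum_{a\in Y_0}\prod_v\hat f_v(a).
\end{align*}
We define $F^*,\Phi^*,W^*,\Psi^*$ by replacing each $f_v$ with $f_v^*$ and
multiplying the series by $z^{2\genus-2}$.
\end{defn}

\subsection{Regions of convergence}

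Consider the regions
\[
D=\{|y|<q^{-1/2},\ |u|<q^{-1}\},\qquad D^*=\{|zy|<q^{-1/2},\ |u|>1\}.
\]
On $D$ and on $D^*$, respectively, the definitions give
\begin{equation}\label{eq:est}
\begin{aligned}
f_v(\psi)&=\begin{cases}
1+\psi(v)\gamma_v+O(|u_v|^2+|y_v|^2)&c(\psi)=0,\\
O(|u_v|^{c(\psi)})&c(\psi)>0,\end{cases}\\
f_v^*(\psi)&=\begin{cases}
1+\psi(v)z_v\gamma_v+O(|\tu_v|^2+|y_v|^2)&c(\psi)=0,\\
O(|\tu_v|^{c(\psi)})&c(\psi)>0.\end{cases}
\end{aligned}
\end{equation}
The last line uses $\theta_vz_v^2\ll1$. The finitely many $v\in S$ affect only
the constants, because $c(\beta_v\psi)=c(\psi)$ for all but finitely many $\psi$.
By \eqref{eq:count} and \eqref{eq:est}, Proposition \ref{prop:poisson} applies
in the following smaller regions, and yields
\begin{align}
F+\Phi&=W+\Psi&&(|y|<q^{-1},\ |u|<q^{-1}),\label{eq:P1}\\
F^*+\Phi^*&=W^*+\Psi^*&&(|zy|<q^{-1},\ |u|>1).\label{eq:P2}
\end{align}

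\begin{prop}\label{prop:F}
The series $F$ and $F^*$ converge locally uniformly, and are holomorphic, on
$D$ and $D^*$, respectively.
\end{prop}
\begin{proof}
Let $(\phi_v,s_{d_v})$ be $(f_v,\gamma_v)$ or $(f_v^*,z_v\gamma_v)$, and put
$\phi_v'(\psi)=\phi_v(\psi)\exp(-\psi(v)s_{d_v})$. Fix a compact subset of the
region. By \eqref{eq:est} there is $0<\eta<1$ such that, on this set,
$s_d\ll q^{-(1/2+\eta)d}$ and
\[
\phi_v'(\psi)=1+O(q_v^{-1-\eta})\quad(c(\psi)=0),\qquad
\phi_v'(\psi)\ll q_v^{-(1+2\eta)c(\psi)}\quad(c(\psi)>0).
\]
For $\chi\notin X_0$ we have
\[
\prod_v\phi_v(\chi_v)
=\exp\Bigl(\sum_{d\geq1}s_d\sum_{d_v=d}\chi(v)\Bigr)\prod_v\phi'_v(\chi_v).
\]
By Lemma \ref{lem:primes} the sum over $d$ converges uniformly and is
$O((1+n(\chi))^{1-\eta})$. Hence the exponential is $\ll q^{2\eta n(\chi)}$, and
the whole expression is $\ll\prod_v\phi''_v(\chi_v)$, where
$\phi''_v(\psi)=|\phi_v'(\psi)|q_v^{\eta c(\psi)}$.
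By \eqref{eq:count}, $\phi''_v$ has a majorant, fixed on the compact set, whose
distance from $\one_v$ in the norm $\|\cdot\|$ is $O(q_v^{-1-\eta})$.
The bound in Proposition \ref{prop:poisson} finishes the proof.
\end{proof}

The contributions of $X_0$ and $Y_0$ are sums of at most two Euler products,
and can be continued directly. Put $\Delta=1-z^2$.

\begin{prop}\label{prop:boundary}
The following functions extend holomorphically to the regions indicated.
\begin{enumerate}[\rm(i)]
\item $\Delta\Phi$, to $|y|<q^{-1}$, $|u|<1$.
\item $\Delta\Phi^*$, to $|zy|<q^{-1}$, $|u|>q^{-1}$.
\item $(1-q^2u^2)\Delta\Psi$, to $|y|<q^{-1/2}$, $|zy|<q^{-1/2}$, $|u|<1$.
In particular $\Psi$ is holomorphic on $D$.
\item $\Psi^*$, to $D^*$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Each term of $\Phi$ equals $Z(u^2)\prod_v(1-u_v^2)f_v(\chi_v)$. The factors
are $1+O(|y_v|)$, and $\Delta Z(u^2)$ is holomorphic for $|u|<1$.

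(ii) Each term of $\Phi^*$ equals
$z^{2\genus-2}Z(\tu^2)\prod_v(1-\tu_v^2)f^*_v(\chi_v)$. In the given region
$|\tu|<1$ and $|y|<q^{-1/2}$. The factors are $1+O(|y_v|^2+|z_vy_v|)$, and the
only poles of $Z(\tu^2)$ are simple ones at $z=\pm1$.

(iii) An element $a\in Y_0$ lies in every $K_v$. We write
\begin{equation}\label{eq:Psi}
\Psi=\kappa\sum_{a\in Y_0}\Bigl(\prod_vM_v(u,a)\Bigr)
\prod_v\frac{\hat f_v(a)}{M_v(u,a)}.
\end{equation}
For odd $p$, the first product is $Z(u)$ if $a=1$ and $Z(-u)$ otherwise. For
$p=2$ it is $Z(z^2)$, since $M_v(u,1)^{-1}=1-z_v^2$. In each case its poles in
$|u|<1$ are removed by $(1-q^2u^2)\Delta$. The factors of the second product
are holomorphic, and for $v\notin S$ they equal
$1+\theta_v/M_v(u,a)=1+O(|y_v|^2+|z_vy_v|^2)$.

(iv) For $a\in Y_0$, \eqref{eq:table} gives
$\hat f_v^*(a)=1+O(|\tu_v|+|u_vy_v^2|)$ on $D^*$.
\end{proof}

\section{The global zeta function: continuation and principal part}
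\label{sec:g2}

In this section we restrict to $|t|,|\lambda|<\tau$, where $\tau<1$ is arbitrary.

\subsection{The functional equation}

The regions in \eqref{eq:P1} and \eqref{eq:P2} are disjoint. The next
proposition connects them.

\begin{prop}\label{prop:fe}
There is $0<y_0\leq q^{-3}$, depending on $\tau$, such that $W$ extends
holomorphically to $|y|<y_0$, $|u|<q$. In the part of this region where
$|u|>1$, we have $W=W^*$.
\end{prop}
\begin{proof}
Let $|y|<q^{-3}$ and $|u|<q$. For $a\in Y\setminus Y_0$ put
\[
W_a=\prod_v\hat f_v(a),\qquad N(a)=\sum_{v:\,a\notin K_v}d_v.
\]
If $p=2$, then $\dd a\neq0$, so every $j_v(a)$ is finite. Hence in all cases
\eqref{eq:localfe} and \eqref{eq:table} give
\begin{equation}\label{eq:fhat}
\hat f_v^*(a)=\hat f_v(a)\Gamma_v(u,a)
\end{equation}
as rational functions of $u$. We claim that $W_a$ extends holomorphically to
$|u|<q$, that
\begin{equation}\label{eq:Wa}
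W_a\ll C^{N(a)}\prod_{v\notin S,\ a\notin K_v}|\gamma_v|
\end{equation}
with constants independent of $a$, and that
$W_a=z^{2\genus-2}\prod_v\hat f_v^*(a)$ for $|u|>1$.

Let $p$ be odd, and let $\chi_a\in X\setminus X_0$ correspond to $k(\sqrt a)$.
Then $2n(\chi_a)=N(a)$, and $M_v(u,a)$ is the Euler factor of $\cL(u,\chi_a)$ at
$v$. Thus
\[
W_a=\cL(u,\chi_a)\prod_v\frac{\hat f_v(a)}{M_v(u,a)}.
\]
The quotients are polynomials in $u$. For $v\notin S$ they equal $\gamma_v$ if
$a\notin K_v$, and $1+\theta_v(1-\xi_v(a)u_v)=1+O(q_v^{-5})$ otherwise. Also
$|\cL(u,\chi_a)|\leq(1+|z|)^{2\genus-2+N(a)}$. This gives the continuation and
\eqref{eq:Wa}. For $|u|>1$, \eqref{eq:std} gives
\[
\cL(u,\chi_a)=z^{2\genus-2+N(a)}\prod_vM_v(\tu,a)
=z^{2\genus-2}\prod_vM_v(u,a)\Gamma_v(u,a),
\]
with absolutely convergent products. The claim now follows from
\eqref{eq:fhat}.

Let $p=2$. The divisor of $\dd a/a$ has degree $2\genus-2$, that is,
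\begin{equation}\label{eq:canonical}
2\sum_{v:\,a\in K_v}d_vj_v(a)=2\genus-2+N(a).
\end{equation}
Each $\hat f_v(a)$ is a polynomial in $u$, and equals $1+\theta_v$ for almost
all $v$. For $v\notin S$ and $a\in K_v$ we have
$|\hat f_v(a)|\leq(1+|\theta_v|)(1+|z|^2)^{d_vj_v(a)}$. With
\eqref{eq:canonical}, this gives the continuation and \eqref{eq:Wa}. Moreover
\eqref{eq:canonical} says that $z^{2\genus-2}\prod_v\Gamma_v(u,a)=1$, so the
claim again follows from \eqref{eq:fhat}.

For $|y|<y_0$, \eqref{eq:Wa} implies $W_a\ll_{y_0}(C'y_0)^{N(a)}$ with $C'$
independent of $y_0$. The set of $v$ with $a\notin K_v$ determines $a$ up to the
finite group $Y\cap K$. So only $O(q^N)$ classes have $N(a)=N$, and
$\sum_aW_a$ converges uniformly as soon as $qC'y_0<1$.
\end{proof}

\subsection{Continuation at $y=q^{-1}$}

\begin{prop}\label{prop:cont}
Put $y=q^{-1}$. Then $\Delta(F-\Psi)$ extends holomorphically to
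$|u|<q^{-1/2}$. The function $\Delta(F-\Psi-\Phi^*)$, thereby defined for
$q^{-1}<|u|<q^{-1/2}$, extends holomorphically to $q^{-1}<|u|<1$.
\end{prop}
\begin{proof}
We first keep $y$ variable. By Propositions \ref{prop:boundary} and
\ref{prop:fe} there is an expansion
\begin{equation}\label{eq:laurent}
\Delta(W-\Phi-\Phi^*)=\sum_{i\geq0}\sum_{j\in\Z}a_{ij}y^iu^j
\qquad(|y|<y_0,\ q^{-1}<|u|<1),
\end{equation}
with $a_{ij}$ holomorphic in $t,\lambda$. Let $0<\vep<1/4$. We bound $a_{ij}$
in two ways.

The function $\Delta(W-\Phi)$ is holomorphic for $|y|<y_0$, $|u|<1$. By
\eqref{eq:P1}, its expansion is the Taylor series of $\Delta(F-\Psi)$, which is
holomorphic on $D$. Apply Cauchy's inequality to this function on the torus
$(|y|,|u|)=(q^{-1/2-\vep},q^{-1-\vep})$, and to $\Delta\Phi^*$ on the torus
$(|y|,|u|)=(q^{-1/2-2\vep},q^{-1+\vep})$. We obtain
\begin{equation}\label{eq:b1}
a_{ij}\ll q^{i/2+j+2\vep(i+|j|)}.
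\end{equation}

The function $\Delta(W-\Phi^*)$ is holomorphic for $|y|<y_0$, $q^{-1}<|u|<q$.
By Proposition \ref{prop:fe} and \eqref{eq:P2}, its expansion is the Laurent
series of $\Delta(F^*-\Psi^*)$, which is holomorphic on $D^*$. Apply Cauchy's
inequality to this function on $(|y|,|u|)=(q^{-1-2\vep},q^{\vep})$, and to
$\Delta\Phi$ on $(|y|,|u|)=(q^{-1-\vep},q^{-\vep})$. We obtain
\begin{equation}\label{eq:b2}
a_{ij}\ll q^{i+2\vep(i+|j|)}.
\end{equation}

Using \eqref{eq:b2} for $i\leq2j$ and \eqref{eq:b1} for $i>2j$, we find
\[
\sum_{i\geq0}|a_{ij}|q^{-i}\ll
\begin{cases}q^{6\vep j}&j\geq0,\\ q^{(1-2\vep)j}&j<0.\end{cases}
\]
Since $\vep$ is arbitrary, at $y=q^{-1}$ the series \eqref{eq:laurent} converges
absolutely and locally uniformly for $q^{-1}<|u|<1$. Let $R$ be its sum.

The Taylor series of $\Delta(F-\Psi)$ is the termwise sum of \eqref{eq:laurent}
and the Laurent series of $\Delta\Phi^*$. By Proposition
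\ref{prop:boundary}(ii), at $y=q^{-1}$ the latter converges absolutely and
locally uniformly for $q^{-1}<|u|<q^{-1/2}$. So the Taylor series does the same,
with sum $R+\Delta\Phi^*$. As it has no negative powers of $u$, it converges in
the whole disc $|u|<q^{-1/2}$. This proves both statements.
\end{proof}

\subsection{The principal part}

For the rest of the paper we put
\[
y=q^{-1},\qquad t=u^2=x.
\]
Then $f_v(\psi)=u_v^{c(\psi)}\omega_v(\psi)/(1-x_v)$, except that
$f_v(\psi)=0$ if $v\in S$ and $\psi\neq\beta_v$. Hence $F=Z(x)G(x,\lambda)$ for
$|x|<q^{-2}$, where
\begin{equation}\label{eq:G}
G(x,\lambda)=\sum_{\substack{\chi\in X\setminus X_0\\ \chi\sim\beta_S}}
\cL(q^{-1},\chi)^r\cL(\lambda q^{-1},\chi)\,x^{n(\chi)}.
\end{equation}
Here the $r$-th power of the positive number $\cL(q^{-1},\chi)$ is formed with
the real logarithm. We write $G(x)=G(x,0)$.

For $q^{-1/2}<|z|<1$, that is, for $q^{-2}<|x|<q^{-1}$, define
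\begin{gather*}
e_v(z,\lambda)=(1-x_v)(1-\tu_v^2)f_v^*(1),\qquad
E(z,\lambda)=z^{2\genus-2}Z(\tu^2)\prod_ve_v(z,\lambda),\\
\cE(x,\lambda)=E(z,\lambda)+E(-z,\lambda).
\end{gather*}
The product converges absolutely, by the proof of Proposition
\ref{prop:boundary}(ii). The substitution $u\mapsto-u$ turns $f_v^*(1)$ into
$f_v^*(\chi_{0,v})$, so that $\Phi^*=Z(x)\cE(x,\lambda)$. Finally, let
\begin{equation}\label{eq:Cr}
\begin{split}
C_r=2\rho&\prod_{v\in S}
\frac{(1-q_v^{-1})(1-\beta_v(v)q_v^{-1})^{-r}}{2q_v^{c(\beta_v)}}\\
&\times\prod_{v\notin S}(1-q_v^{-1})
\Bigl(\frac{(1-q_v^{-1})^{-r}+(1+q_v^{-1})^{-r}}2+q_v^{-1}\Bigr).
\end{split}
\end{equation}

\begin{thm}\label{thm:pp}
Let $r\in\C$ and $|\lambda|<1$.
\begin{enumerate}[\rm(i)]
\item $(1-q^2x)G(x,\lambda)$ extends holomorphically to $|x|<q^{-1}$. Its value
at $(q^{-2},0)$ is $C_r$.
\item $P(x)\bigl(G(x,\lambda)-\cE(x,\lambda)\bigr)$ extends holomorphically to
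$q^{-2}<|x|<1$.
\end{enumerate}
\end{thm}
\begin{proof}
We have $\Delta Z(x)=P(x)/(1-x)$, which has no zero in $|x|<q^{-1}$.
By Proposition \ref{prop:boundary}(iii), $(1-q^2x)\Delta\Psi$ is holomorphic
for $|u|<1$. Both continuations, as functions of $u$, therefore follow from
Proposition \ref{prop:cont} with $t=u^2$. They are even in $u$ by the identity
theorem, so they are functions of $x$.

At $u=q^{-1}$ the function $F-\Psi$ is holomorphic, and in \eqref{eq:Psi} only
$a=1$ can give a pole. The function $\kappa\prod_vM_v(u,1)$ is $Z(u)$ or
$2Z(qu^2)$. In either case its product with $1-q^2u^2$ tends to $2\rho$, and
$M_v(q^{-1},1)=(1-q_v^{-1})^{-1}$. After division by $Z(q^{-2})$, the required
value is
\[
2\rho\prod_v(1-q_v^{-1})(1-q_v^{-2})\hat f_v(1),
\]
taken at $u=q^{-1}$ and $\lambda=0$. By \eqref{eq:table},
$(1-q_v^{-2})\hat f_v(1)$ equals $A_v^++q_v^{-1}$ for $v\notin S$, and
$\frac12q_v^{-c(\beta_v)}\omega_v(\beta_v)$ for $v\in S$. This gives
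\eqref{eq:Cr}.
\end{proof}

\section{Local factors of the principal part}\label{sec:l}

\subsection{Explicit formulas and factorization}

For $v\notin S$, the definition of $f_v^*$ gives
\begin{equation}\label{eq:e0}
\frac{e_v}{1-x_v}
=1+\frac{(1-q_v^{-1})(A_v^+-1)+(z_v-q_v^{-1}z_v^{-1})A_v^-}{1-x_v},
\end{equation}
or equivalently
\begin{equation}\label{eq:e1}
q_ve_v=1-z_v^2+(q_v-1)A_v^++(q_vz_v-z_v^{-1})A_v^-.
\end{equation}
For $v\in S$ it gives
\begin{equation}\label{eq:e2}
e_v=\begin{cases}
\frac12\omega_v(\beta_v)\bigl(1+\beta_v(v)z_v\bigr)
 \bigl(1-\beta_v(v)q_v^{-1}z_v^{-1}\bigr)&c(\beta_v)=0,\\[1mm]
\frac12q_v^{-c(\beta_v)}(1-z_v^2)&c(\beta_v)>0.
\end{cases}
\end{equation}
These formulas define $e_v$ for all $z\neq0$. Recall that $w=z/q$, and put
\[
B_v(z,\lambda)=\frac{e_v(z,\lambda)}{1-x_v}
\prod_{j\geq0}(1-w_vx_v^j)^r(1-\lambda_vw_vx_v^j).
\]

\begin{prop}\label{prop:E}
The product $B=\prod_vB_v$ converges absolutely and locally uniformly for
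$q^{-1/2}<|z|<q^{1/2}$. For $q^{-1/2}<|z|<1$,
\begin{equation}\label{eq:E}
E(z,\lambda)=z^{2\genus-2}\,\frac{Z(q^{-2}x^{-1})}{Z(x)}\,B(z,\lambda)
\prod_{j\geq0}Z(wx^j)^rZ(\lambda wx^j).
\end{equation}
If $r\in\Z$, this continues $E$ meromorphically to $q^{-1/2}<|z|<q^{1/2}$.
\end{prop}
\begin{proof}
In the larger annulus $|x|<1$ and $|w|<q^{-1/2}$. By \eqref{eq:A} and
\eqref{eq:e0},
\[
\frac{e_v}{1-x_v}=1+\frac{(r+\lambda_v)w_v}{1-x_v}+O(q_v^{-3/2}).
\]
The product over $j$ in $B_v$ is $1-(r+\lambda_v)w_v/(1-x_v)+O(|w_v|^2)$.
Hence $B_v=1+O(|w_v|^2+q_v^{-3/2})$, which gives the convergence.
For $|z|<1$, \eqref{eq:E} is a rearrangement of absolutely convergent Euler
products. The last statement holds because $wx^j$ tends to $0$ geometrically.
\end{proof}

\subsection{Non-vanishing}

\begin{lem}\label{lem:nonzero}
Let $r$ be a positive integer.
\begin{enumerate}[\rm(i)]
\item If $v\in S$ and $|z|>1$, then $e_v(z,\lambda)\neq0$.
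\item If $m\geq3$ is odd and $z^m=q^{(m-1)/2}$, then $B(z,0)\neq0$.
\item $B(z,0)$ vanishes to order exactly $\nu$ at $z=1$. If $\nu=0$, then
\[
B(1,0)\prod_{j\geq1}Z(q^{-1-j})^r=1.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) is immediate from \eqref{eq:e2}.

(ii) We have $1<|z|<q^{1/2}$. By absolute convergence and (i), it suffices to
show that $e_v(z,0)\neq0$ for $v\notin S$. Let $\val$ be a valuation of the
number field $\Q(z)$ above $p$, normalized by $\val(q_v)=1$. Then
$0<\val(z_v)=(m-1)/(2m)<1$. Moreover
\[
A_v^\pm=\frac{q_v^r}{(q_v^2-1)^r}\cdot\frac{(q_v+1)^r\pm(q_v-1)^r}{2},
\]
and the last fraction is an integer by the binomial theorem. Thus
$\val(A_v^\pm)\geq1$, also when $p=2$. Every term on the right of \eqref{eq:e1}
except the initial $1$ therefore has positive valuation, and the sum is not
zero.

(iii) If $v\notin S$, or if $v\in S$ and $\beta_v=1$, then \eqref{eq:e1} and
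\eqref{eq:e2} give $e_v(1,0)=(1-q_v^{-1})^{1-r}$. Hence
$B_v(1,0)=\prod_{j\geq1}(1-q_v^{-1-j})^r$. At each of the remaining $\nu$ places,
\eqref{eq:e2} has a simple zero at $z=1$.
\end{proof}

\section{The mean value theorem}\label{sec:mv}

\subsection{Poles of the generating series}

\begin{thm}\label{thm:poles}
Let $r\in\Z$. Then $G(x)$ is meromorphic in $|x|<1$. It has a simple pole at
$q^{-2}$, and a pole of order at most $\mu_\alpha$ at each $\alpha^{-1}$.
If $r\leq0$, there are no other poles. If $r\geq1$, the other poles are exactly
the following.
\begin{enumerate}[\rm(i)]
\item If $\nu<r$, a pole of order $r-\nu$ at $q^{-1}$. When $\nu=0$,
\[
\lim_{x\to1/q}(1-qx)^rG(x)=-(2\rho)^r.
\]
\item For every odd $m\geq3$, a pole of order $r$ at each solution of $qx^m=1$.
\end{enumerate}
In particular, for $r\geq1$ the unit circle is a natural boundary of $G$.
\end{thm}
\begin{proof}
Theorem \ref{thm:pp} and Proposition \ref{prop:E} give the continuation. They
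also give the simple pole at $q^{-2}$, since $C_r>0$. In $q^{-2}<|x|<1$, the
function $P(x)(G(x)-\cE(x,0))$ is holomorphic, so it remains to examine
\eqref{eq:E} with $\lambda=0$.

In this annulus $P(x)Z(q^{-2}x^{-1})/Z(x)$ is holomorphic. The quotient
$Z(q^{-2}x^{-1})/Z(x)$ equals $-1$ at $x=q^{-1}$, and is finite and non-zero for
$q^{-1/2}<|x|<1$. Since $|wx^j|<q^{-1/2}$, the function $Z(wx^j)$ has no zeros.
Its poles are simple and are given by $wx^j=q^{-1}$, that is, by
\[
z^m=q^{(m-1)/2},\qquad m=2j+1.
\]
As $m$ is odd, $z\mapsto x=z^2/q$ maps these $m$ points bijectively onto the
solutions of $qx^m=1$. The circles $|x|=q^{-1/m}$ are distinct from each other
and from $|x|=q^{-1/2}$. This proves the statements about $\alpha^{-1}$ and
about $r\leq0$.

Let $r\geq1$ and $z_0^m=q^{(m-1)/2}$. At $z_0$, exactly one factor of the
product over $j$ has a pole, and its order is $r$. The function $E(-z,0)$ is
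holomorphic at $z_0$, because $(-z_0)^m\neq q^{(m-1)/2}$. With $x_0=z_0^2/q$ we
therefore get
\begin{equation}\label{eq:Theta}
\begin{split}
\Theta(x_0)&:=\lim_{x\to x_0}(1-x/x_0)^rG(x)\\
&=\Bigl(\frac{2\rho}m\Bigr)^rz_0^{2\genus-2}\,
\frac{Z(q^{-2}x^{-1})}{Z(x)}\bigg|_{x=x_0}B(z_0,0)
\prod_{\substack{j\geq0\\2j+1\neq m}}Z(q^{-1}z_0x_0^j)^r.
\end{split}
\end{equation}
For $m\geq3$ this is non-zero by Lemma \ref{lem:nonzero}(ii), which proves (ii).
For $m=1$, Lemma \ref{lem:nonzero}(iii) gives (i). The poles in (ii) accumulate
at every point of the unit circle.
\end{proof}

\subsection{Main results}

For $n\geq1$, define
\[
H_r(n)=\bigl(h_kq^{\genus-1+n}\bigr)^{-r}
\sum_{\substack{L\sim\beta_S\\ \nd L=q^{2n}}}h_L^r,
\]
where $L$ runs over separable quadratic extensions of $k$. By \eqref{eq:std} and
\eqref{eq:G}, this is the coefficient of $x^n$ in $G(x)$. In each formula below,
the $Q_\alpha$ are polynomials of degree less than $\mu_\alpha$, independent of
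$\vep$ and $l$. They may differ from one formula to another.

\begin{thm}\label{thm:mv}
Let $k$ be any global function field, and let $S$ and $\beta_S$ be arbitrary.
\begin{enumerate}[\rm(i)]
\item Let $r$ be a positive integer. For every odd $l\geq3$,
\[
H_r(n)=C_rq^{2n}+\sum_\alpha Q_\alpha(n)\alpha^n
+\sum_{\substack{1\leq m<l\\ m\ \mathrm{odd}}}R_m(n)q^{n/m}
+O\bigl(n^{r-1}q^{n/l}\bigr),
\]
and $O$ cannot be replaced by $o$. Here $R_1$ is a polynomial of degree exactly
$r-\nu-1$ if $\nu<r$, and is zero otherwise. For $m\geq3$, $R_m(n)$ is a
polynomial in $n$ of degree $r-1$ whose coefficients depend on $n$ modulo $m$.
Its leading coefficient has exact period $m$, and equals
\begin{equation}\label{eq:lead}
\frac1{(r-1)!}\sum_{qx_0^m=1}\Theta(x_0)\,(q^{1/m}x_0)^{-n}.
\end{equation}
\item Let $r\leq0$ be an integer. For every $\vep>0$,
\[
H_r(n)=C_rq^{2n}+\sum_\alpha Q_\alpha(n)\alpha^n+O(q^{\vep n}).
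\]
\item Let $r\in\C$. For every $\vep>0$,
\[
H_r(n)=C_rq^{2n}
+\frac1{2\pi i}\int_{|x|=q^{-3/2}}\cE(x,0)\frac{dx}{x^{n+1}}
+\sum_\alpha Q_\alpha(n)\alpha^n+O(q^{\vep n}).
\]
\end{enumerate}
\end{thm}
\begin{proof}
Write $H_r(n)$ as the integral of $(2\pi i)^{-1}G(x)x^{-n-1}$ over a small
circle. We may assume that $0<\vep<1/2$, and in (i) we choose
$1/(l+2)<\vep<1/l$.

For (i) and (ii), move the contour to $|x|=q^{-\vep}$ and use Theorem
\ref{thm:poles}. The new integral is $O(q^{\vep n})$. A pole $x_0$ of order $e$
contributes $x_0^{-n}$ times a polynomial in $n$ of degree $e-1$, with leading
coefficient $\lim_{x\to x_0}(1-x/x_0)^eG(x)/(e-1)!$. In (i), we define
$R_m(n)q^{n/m}$ to be the contribution of the circle $|x|=q^{-1/m}$, and obtain
\eqref{eq:lead}. The numbers $q^{1/m}x_0$ are all the $m$-th roots of unity, and
no $\Theta(x_0)$ vanishes for $m\geq3$. Hence \eqref{eq:lead} has exact period
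$m$, and in particular is not identically zero. The error in (i) is
$R_l(n)q^{n/l}+O(q^{\vep n})$, which gives both the bound and its sharpness.

For (iii), first move the contour to $|x|=q^{-3/2}$ by Theorem \ref{thm:pp}(i).
Then write $G=\cE+(G-\cE)$, and move the integral of $G-\cE$ to $|x|=q^{-\vep}$
by Theorem \ref{thm:pp}(ii).
\end{proof}

No other finite choice of main terms of this shape does better. Indeed, let
$r\geq1$ be an integer and let $a(n)$ be any finite sum of polynomials times
exponentials. Then $\sum a(n)x^n$ has only finitely many poles, while $G$ has
infinitely many in $|x|<1$. So there is an $\vep>0$ for which $H_r(n)-a(n)$ is
not $O(q^{\vep n})$.

To compare with the main theorem of \cite{Ta}, put
\[
b_{\beta_v}=\begin{cases}
\frac12(1-q_v^{-2})&\beta_v=1,\\
\frac12(1-q_v^{-1})^2&\beta_v\neq1\text{ unramified},\\
\frac12q_v^{-c(\beta_v)}(1-q_v^{-1})(1-q_v^{-2})&\beta_v\text{ ramified}.
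\end{cases}
\]
Let $\delta=1$ if every place of $S$ is required to split, and $\delta=0$
otherwise.

\begin{cor}\label{cor:first}
There are real-valued functions $c_m$ of exact period $m$ such that for every
odd $l\geq3$,
\begin{align*}
\sum_{\substack{L\sim\beta_S\\ \nd L=q^{2n}}}h_L
&=\frac{2h_k^2}{q-1}\Bigl(q^{3n}\zeta_k(2)\prod_{v\in S}b_{\beta_v}
 \prod_{v\notin S}(1-q_v^{-2}-q_v^{-3}+q_v^{-4})-\delta q^{2n}\Bigr)\\
&\quad+\sum_\alpha Q_\alpha(n)(q\alpha)^n
 +\sum_{\substack{3\leq m<l\\ m\ \mathrm{odd}}}c_m(n)q^{(1+1/m)n}
 +O\bigl(q^{(1+1/l)n}\bigr),
\end{align*}
and $O$ cannot be replaced by $o$.
\end{cor}
\begin{proof}
Take $r=1$ in Theorem \ref{thm:mv}(i) and multiply by $h_kq^{\genus-1+n}$.
The factor at $v$ in \eqref{eq:Cr}, multiplied by $1-q_v^{-2}$, is
$b_{\beta_v}$ for $v\in S$ and $1-q_v^{-2}-q_v^{-3}+q_v^{-4}$ for $v\notin S$.
By Theorem \ref{thm:poles}(i), $R_1=-2\rho\delta$. Also
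$2\rho h_kq^{\genus-1}=2h_k^2/(q-1)$. The functions $c_m=h_kq^{\genus-1}R_m$ are
real because $G$ has real coefficients.
\end{proof}

Theorem \ref{thm:intro} follows from the case $S=\emptyset$ and Theorem
\ref{thm:poles}, since the power series considered there is
$h_kq^{\genus-1}G(qx)$ up to its constant term.

\subsection{The terms attached to the zeros of $\zeta_k$}

We finish by showing that the sum over $\alpha$ cannot be omitted from Theorem
\ref{thm:mv}(i) for any $k$ of positive genus.

\begin{thm}\label{thm:zeros}
Let $r$ be a positive integer, and let $\alpha$, $S$ and $\beta_S$ be given.
Then $\beta_S$ extends to local conditions $\beta_{S'}$ on a finite set
$S'\supset S$ for which the polynomial $Q_\alpha$ in Theorem
\ref{thm:mv}{\rm(i)} is non-zero of degree $\mu_\alpha-1$.
\end{thm}
\begin{proof}
Put $x_0=\alpha^{-1}$. We must find $\beta_{S'}$ for which $Z(x)G(x)$ does not
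vanish at $x_0$. Choose $z_0$ with $z_0^2=qx_0$, so that $|z_0|=q^{1/4}$, and let
$\lambda_0=z_0^{-1}$. Only finitely many of the numbers $B_v(z_0,\lambda_0)$
vanish. We add the corresponding places to $S$, with any local conditions. By
Lemma \ref{lem:nonzero}(i), we then have $B(z_0,\lambda_0)\neq0$.

Consider $J(x,\lambda)=Z(x)G(x,\lambda)$. By Theorem \ref{thm:pp}(ii),
$J-Z(x)\cE$ is holomorphic for $x$ near $x_0$ and $|\lambda|<1$. At $z=\pm z_0$
we have $|wx^j|=q^{-3/4-j/2}$ and $|q^{-2}x^{-1}|=q^{-3/2}$. So, once
\eqref{eq:E} is multiplied by $Z(x)$, all its zeta factors are finite and
non-zero there, except that $Z(\lambda w)$ has a pole at $\lambda=1/z$.
It follows that $J$ is holomorphic near $(x_0,0)$, and that $J(x_0,\lambda)$ is
meromorphic for $|\lambda|<1$ with a pole at $\lambda_0$. In particular
$J(x_0,\lambda)$ is not identically zero.

By Theorem \ref{thm:pp} and \eqref{eq:E}, $G(x,\lambda)$ is holomorphic for
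$|\lambda|<q^{-1/2}$ and $x$ outside a fixed discrete subset of the unit disc.
Expand it there as $\sum_NG_N(x)\lambda^N$. By the last paragraph, some
$Z(x)G_N(x)$ is non-zero at $x_0$. For small $x$, \eqref{eq:G} gives
\[
G_N(x)=q^{-N}\sum_{\ga}
\sum_{\substack{\chi\in X\setminus X_0\\ \chi\sim\beta_S}}
\cL(q^{-1},\chi)^rx^{n(\chi)}\prod_{v\mid\ga}\chi(v)^{\ord_v\ga},
\]
where $\ga$ runs over the finitely many effective divisors of degree $N$.
The last product vanishes unless $\chi$ is unramified at every $v\mid\ga$, and it
is then determined by the components $\chi_v$ at these places. Hence $G_N$ is a
finite linear combination of the series $G(x)$ attached to extensions
$\beta_{S'}$ of $\beta_S$. This identity persists under continuation, so for at
least one of these series $Z(x)G(x)$ is non-zero at $x_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} J.~Andrade,
A note on the mean value of $L$-functions in function fields,
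Int. J. Number Theory {\bf 8} (2012), 1725--1740.

\bibitem{BJ1} S.~Bae and H.~Jung,
Average values of $L$-functions in even characteristic,
arXiv:1701.01493.

\bibitem{BJ2} S.~Bae and H.~Jung,
Complex moments and the distribution of values of $L(1,\chi_u)$ in even
characteristic, Bull. Korean Math. Soc. {\bf 61} (2024), 65--81.

\bibitem{Ce} M.~\v{C}ech,
The Ratios conjecture for real Dirichlet characters and multiple Dirichlet
series, arXiv:2110.04409.

\bibitem{CFH} G.~Chinta, S.~Friedberg and J.~Hoffstein,
Multiple Dirichlet series and automorphic forms,
in Proc. Sympos. Pure Math. {\bf 75}, Amer. Math. Soc., 2006.

\bibitem{Da} B.~Datskovsky,
A mean-value theorem for class numbers of quadratic extensions,
Contemp. Math. {\bf 143} (1993), 179--242.

\bibitem{DGH} A.~Diaconu, D.~Goldfeld and J.~Hoffstein,
Multiple Dirichlet series and moments of zeta and $L$-functions,
Compositio Math. {\bf 139} (2003), 297--360.

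\bibitem{DT} A.~Diaconu and H.~Twiss,
Secondary terms in the asymptotics of moments of $L$-functions,
arXiv:2008.13297.

\bibitem{FF} B.~Fisher and S.~Friedberg,
Double Dirichlet series over function fields,
Compositio Math. {\bf 140} (2004), 613--630.

\bibitem{Fl} A.~Florea,
Improving the error term in the mean value of $L(\frac12,\chi)$ in the
hyperelliptic ensemble, Int. Math. Res. Not. (2017); arXiv:1505.03094.

\bibitem{FLN} C.~Frei, D.~Loughran and R.~Newton,
The Hasse norm principle for abelian extensions,
Amer. J. Math. {\bf 140} (2018), 1639--1685.

\bibitem{GH} D.~Goldfeld and J.~Hoffstein,
Eisenstein series of $\frac12$-integral weight and the mean value of real
Dirichlet $L$-series, Invent. Math. {\bf 80} (1985), 185--208.

\bibitem{HR} J.~Hoffstein and M.~Rosen,
Average values of $L$-series in function fields,
J. Reine Angew. Math. {\bf 426} (1992), 117--150.

\bibitem{Ju} H.~Jung,
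The period-three secondary term in the mean value of $L(\frac12,\chi_D)$ in the
hyperelliptic ensemble, arXiv:2608.22717.

\bibitem{Lu} A.~Lumley,
Complex moments and the distribution of values of $L(1,\chi_D)$ over function
fields with applications to class numbers, arXiv:1804.09847.

\bibitem{Ro} M.~Rosen,
\emph{Number theory in function fields},
Graduate Texts in Mathematics {\bf 210}, Springer, 2002.

\bibitem{Ta} T.~Taniguchi,
A mean value theorem for orders of degree zero divisor class groups of quadratic
extensions over a function field, arXiv preprint, March 2002.

\bibitem{Th} J.~L.~Thunder,
On sums involving products and quotients of $L$-functions over function fields,
Funct. Approx. Comment. Math. {\bf 53} (2015), 249--304; arXiv:1310.8572.

\bibitem{We} A.~Weil,
\emph{Basic number theory}, third edition, Springer, 1974.

\bibitem{Wr} D.~J.~Wright,
Distribution of discriminants of abelian extensions,
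Proc. London Math. Soc. (3) {\bf 58} (1989), 17--50.

\end{thebibliography}

\end{document}
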